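\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\vt}{\vartheta}
\newcommand{\AO}[1]{{}^{(#1)}\!A}
\newcommand{\BO}[1]{{}^{(#1)}\!B}

\title{\bf On the invariant coframe equations that pass\\ the classical tests of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the 17-parameter class of covariant field equations for a coframe introduced by Itin and Kaniel. Most of them have no Lagrangian, and their static spherically symmetric reduction is overdetermined. We solve this reduction for every regular equation of the class. Asymptotically flat solutions exist for exactly four families of equations, and all of them are found in closed form. We then give necessary and sufficient conditions for an equation, regular or not, to pass the three classical tests. They replace the conditions of Itin and Kaniel, which are incorrect. For regular equations the admissible metrics are the Schwarzschild metric, a one-parameter family through the Yilmaz--Rosen metric, and one isolated metric. Only the first has a horizon. Finally, if a regular equation passes the tests and has no hidden constraints, then its symmetric part is the Einstein equation. Neither an action principle nor local Lorentz invariance is assumed.
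\end{abstract}

\section{Introduction}

In general relativity, covariance and consistency leave almost no choice for a second order field equation. When the metric is replaced by a coframe $\vt^a$, defined up to a rigid Lorentz transformation, the choice is much wider. Einstein explored this freedom in his theory of distant parallelism \cite{E}, and with Mayer \cite{EM} he listed the equations that possess four differential identities. Zhogin \cite{Z} reviewed their list from the viewpoint of formal integrability and discussed post-Newtonian effects.

The equations that come from a quadratic Lagrangian are well understood. Their static spherically symmetric solutions were found by Hayashi and Shirafuji \cite{HS}, and for all values of the parameters by Golovnev, Semenova and Vandeev \cite{GSV}; see also \cite{I,OP}. Their classical tests and their horizons have been treated recently in \cite{VPSM,LCY}. An example of a different kind is the wave-type equation of \cite{KI,MGH}. It has the solution
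\begin{equation}\label{YR}
\vt^0=e^{-m/r}dt,\qquad \vt^i=e^{m/r}dx^i ,
\end{equation}
whose metric is that of Yilmaz and Rosen \cite{Y,R}. This metric gives the same red shift, light deflection and perihelion shift as the Schwarzschild metric.

Itin and Kaniel \cite{IK} placed all these equations in a single class. They showed that the Einstein equation is the only symmetric Lagrangian member. Their final goal was to find all the members that pass the three classical tests. For this they expanded a diagonal ansatz to second order in $1/r$ and obtained conditions on the coefficients \cite[Theorem 6.1]{IK}. However, the ansatz gives three equations for two functions, so a truncated expansion need not belong to any solution. Moreover, a term is lost in their reduction, and no equation that satisfies their conditions passes the tests (Section 3).

In the present paper we solve this problem exactly. An equation is called regular if two explicit combinations of its leading coefficients are non-zero. The results are as follows.
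\begin{itemize}
\item We determine all regular equations that have an asymptotically flat solution of the diagonal spherical form, and we integrate them (Theorem \ref{T1}). The known Lagrangian solutions form a curve in one of four families.
\item We determine all equations of the class that pass the tests (Theorem \ref{T2}), and list the metrics of the regular ones (Corollary \ref{C1}). Apart from the Schwarzschild and Yilmaz--Rosen metrics, these appear to be new.
\item We prove that the tests and the absence of hidden constraints single out the Einstein equation among the regular equations (Theorem \ref{T3}). This uniqueness theorem needs neither of the two hypotheses, a Lagrangian and symmetry, used in \cite{IK}.
\end{itemize}
Two ideas are borrowed. The elimination of the radius from the differentiated constraint was used by Itin \cite{I} in the Lagrangian case. The restriction of the quadratic terms by taking a divergence goes back to \cite{EM}, which we know through the account in \cite{Z}. We do not use the classification of \cite{EM}. In particular we postulate no identity, and the antisymmetric equation is arbitrary.

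\section{The class of field equations}

We keep the notation of \cite{IK}. Indices are moved with $\eta_{ab}={\rm diag}(1,-1,-1,-1)$, the dual frame is $e_a$, and $\vt^{ab}=\vt^a\wedge\vt^b$. Put
\[
d\vt^a=\tfrac12 C^a{}_{bc}\vt^{bc},\qquad B_{abcd}=e_d(C_{abc}),\qquad C_a=C^m{}_{am}.
\]
The second order objects are
\[
\BO1_{ab}=B_{abm}{}^m,\qquad \BO2_{ab}=B^m{}_{mab},\qquad \BO3_{ab}=B^m{}_{abm},\qquad B=\BO1^a{}_a=\BO2^a{}_a .
\]
The quadratic objects are
\begin{gather*}
\AO1_{ab}=C_{abm}C^m,\quad \AO2_{ab}=C_{mab}C^m,\quad \AO3_{ab}=C_{amn}C_b{}^{mn},\quad \AO4_{ab}=C_{amn}C^m{}_b{}^n,\\
\AO5_{ab}=C_{man}C^n{}_b{}^m,\qquad \AO6_{ab}=C_{man}C^m{}_b{}^n,\qquad \AO7_{ab}=C_aC_b,\\
\AO1=-C_aC^a,\qquad \AO2=C_{abc}C^{abc},\qquad \AO3=C_{abc}C^{bac}.
\end{gather*}
The class consists of the equations $E_{ab}=0$, where
\begin{align}
E_{(ab)}={}&\beta_1\BO1_{(ab)}+\beta_2\BO2_{(ab)}+\alpha_1\AO1_{(ab)}+\alpha_3\AO3_{ab}+\alpha_4\AO4_{(ab)}+\alpha_5\AO5_{ab}\nonumber\\
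&+\alpha_6\AO6_{ab}+\alpha_7\AO7_{ab}+\eta_{ab}\big(\beta_4B+\alpha_{10}\AO1+\alpha_{11}\AO2+\alpha_{12}\AO3\big),\label{Es}\\
E_{[ab]}={}&\beta_3\BO3_{ab}+\beta_5\BO1_{[ab]}+\alpha_2\AO2_{ab}+\alpha_8\AO1_{[ab]}+\alpha_9\AO4_{[ab]}.\label{Ea}
\end{align}
The Ricci tensor of the metric $\eta_{ab}\vt^a\otimes\vt^b$ is one of these operators (cf.\ \cite[(1.10)]{Z}):
\begin{equation}\label{Ric}
R_{ab}=\BO1_{(ab)}+\BO2_{(ab)}+\AO1_{(ab)}+\tfrac14\AO3_{ab}-\tfrac12\AO5_{ab}-\tfrac12\AO6_{ab}.
\end{equation}
Its trace is $R=2B+\AO1-\frac14\AO2-\frac12\AO3$. Thus the Einstein tensor $G_{ab}$ has $\beta_1=\beta_2=\alpha_1=1$ and $\beta_4=-1$.

Define
\[
\lambda=\beta_1-3\beta_2,\qquad \kappa=\beta_1+\beta_2+4\beta_4 .
\]
An equation is {\sl regular} if $\beta_1\ne0$ and $\kappa\ne0$. The first condition says that the wave operator acts on transverse traceless perturbations. The second says that the trace equation contains second derivatives. A regular equation will always be scaled so that $\beta_1=1$.

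\section{The radial equations}

Throughout Sections 3--5, a solution means a solution of the form used in \cite{IK}:
\begin{equation}\label{ans}
\vt^0=e^{f}dt,\qquad \vt^i=e^{g}dx^i ,
\end{equation}
where $f,g$ are functions of $s=1/r$. A dot denotes $d/ds$. The convenient unknowns are $u$ and $v$, defined by
\begin{equation}\label{uv}
\dot f=u+2v,\qquad \dot g=u-v .
\end{equation}
Put
\[
c_1=2\alpha_3+\alpha_4+\alpha_6,\qquad c_2=\alpha_5+\alpha_6,\qquad c_3=-2\alpha_{11}-\alpha_{12},
\]
and define two constants, a linear form and two quadratic forms by
\begin{equation}\label{dict}
\begin{aligned}
M&=\beta_1-3\alpha_1+2c_1,\qquad N=c_1-\beta_1,\qquad \ell=\lambda u-\beta_1v,\\
U&=(\lambda-3\alpha_1-9\alpha_7)u^2+(c_1-3c_2)(u^2+2v^2),\\
V&=(\kappa-3\alpha_1+3\alpha_7-12\alpha_{10})u^2+(c_1+c_2-4c_3)(u^2+2v^2).
\end{aligned}
\end{equation}
By Appendix A, the 16 field equations are equivalent to the following three:
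\begin{align}
\beta_1\dot v&=\frac{\ell}{3s}+v(Mu+Nv),\label{r1}\\
\lambda(\dot u+uv)+\frac{8\ell}{3s}&=U,\label{r2}\\
\kappa(\dot u+uv)&=V.\label{r3}
\end{align}
The constants $M,N$ and the four coefficients of $U,V$ can be prescribed at will. Indeed, one can solve (\ref{dict}) successively for $c_1,\alpha_1,c_2,\alpha_7,c_3,\alpha_{10}$.

Let $f,g$ be of class $C^2$ up to $s=0$. The mass $m$ and the post-Newtonian parameters $\bar\beta,\bar\gamma$ are defined by
\[
f=-ms+(\bar\beta-1)m^2s^2+o(s^2),\qquad g=\bar\gamma ms+o(s).
\]
Then $e^{2f}=1-2m/r+2\bar\beta m^2/r^2+\cdots$. For geodesic motion, the three tests give the values of general relativity exactly when $\bar\beta=\bar\gamma=1$ \cite{W}. We say that an equation {\sl passes the tests} if it has such a solution with $m>0$ and $\bar\beta=\bar\gamma=1$. By rescaling $s$, it then has one for every $m>0$.

Equation (\ref{r1}) forces $\ell=0$ at $s=0$. Since $\ell=\beta_1\dot g-\beta_2(\dot f+2\dot g)$, for $m\neq0$ this reads
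\begin{equation}\label{gam}
(2\beta_2-\beta_1)\bar\gamma=\beta_2 .
\end{equation}
Suppose that $\bar\gamma=1$. Then
\begin{equation}\label{init}
\beta_1=\beta_2,\qquad \ell=-\beta_1(2u+v),\qquad (u,v)|_{s=0}=\tfrac m3(1,-2).
\end{equation}
Let $s\to0$ in (\ref{r1}), so that $\ell/s\to\dot\ell(0)$. The result is $\frac23\beta_1\ddot f(0)=-\frac29m^2(M-2N)$. As $M-2N=3(\beta_1-\alpha_1)$, we obtain
\begin{equation}\label{bet}
2\beta_1(\bar\beta-1)=\alpha_1-\beta_1 .
\end{equation}
This proves

\begin{proposition}\label{P1}
An equation that passes the tests satisfies
\begin{equation}\label{nec}
\boxed{\beta_1=\beta_2=\alpha_1 .}
\end{equation}
Equivalently, $\lambda=-2\beta_1$ and $M=2N$.
\end{proposition}

The conditions of \cite[Theorem 6.1]{IK} include $\beta_1=2$, $\beta_2=1$. For these values (\ref{gam}) has no solution, so the mass must vanish. The reason for the discrepancy is the term $-\beta_2f_{mn}$. It is present in Appendix B of \cite{IK}, but its coefficient $\nu_3$ is put equal to zero in their Section 5. We shall see that (\ref{nec}), although necessary, is far from sufficient.

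\section{Exact solutions}

Let the equation be regular. Define
\begin{equation}\label{KP}
\frac V\kappa=K_1u^2+K_2v^2,\qquad P=\frac18\Big(U-\frac{\lambda V}{\kappa}\Big)=p_1u^2+p_2v^2,\qquad n=N+p_2 .
\end{equation}
The system (\ref{r1})--(\ref{r3}) is equivalent to a quadratic flow in the plane,
\begin{equation}\label{flow}
\boxed{\dot u=K_1u^2-uv+K_2v^2,\qquad \dot v=p_1u^2+Muv+nv^2,}
\end{equation}
together with the constraint
\begin{equation}\label{con}
\boxed{\ell=3sP,\qquad \ell=\lambda u-v .}
\end{equation}
The seven constants $\lambda,K_1,K_2,p_1,p_2,M,n$ are arbitrary.

Call a solution {\sl asymptotically flat} if $f$, $g$, $r\,df/dr$ and $r\,dg/dr$ tend to zero as $r\to\infty$. Call it non-trivial if $(f,g)\not\equiv0$. Take such a solution and put $\rho=(u^2+v^2)^{1/2}$. By (\ref{flow}), $\rho$ never vanishes and $1/\rho$ has a bounded derivative. Hence $1/\rho$ has a limit at $s=0$. If the limit were zero, $s\rho$ would be bounded away from zero, contrary to asymptotic flatness. So $(u,v)$ is bounded and extends to $s=0$ as an analytic solution of (\ref{flow}). By (\ref{con}),
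\begin{equation}\label{c}
(u,v)|_{s=0}=(c,\lambda c),\qquad c\ne0 .
\end{equation}
It remains to decide when the solution of (\ref{flow}), (\ref{c}) satisfies (\ref{con}).

Suppose first that $P(1,\lambda)=0$. Then $P=\ell\ell'$ for a linear form $\ell'$. The constraint becomes $\ell(1-3s\ell')=0$, and it holds if and only if $\ell\equiv0$. So the condition is that the flow be tangent to the line $v=\lambda u$.

Suppose now that $P(1,\lambda)\ne0$. The constraint implies that $\ell\neq0$ for small $s>0$, so $v/u$ is not constant. Regard $\dot\ell$ and $\dot P$ as polynomials in $u,v$, by means of (\ref{flow}). Differentiation of $\ell/P=3s$ gives
\begin{equation}\label{quart}
P\dot\ell-\ell\dot P=3P^2 .
\end{equation}
This homogeneous relation holds on infinitely many lines through the origin, so it is a polynomial identity. Conversely, the identity gives $d(\ell/P)/ds=3$ near $s=0$, and hence (\ref{con}).

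The forms $\ell$ and $P$ are coprime. Therefore (\ref{quart}) holds if and only if there is a linear form $\Lambda=\Lambda_1u+\Lambda_2v$ with $\dot P=2\Lambda P$ and $\dot\ell-2\Lambda\ell=3P$. The coefficients of the first relation give
\begin{equation}\label{e1}
p_1(K_1-\Lambda_1)=0,\quad p_1(p_2-1-\Lambda_2)=0,\quad p_1K_2+p_2(M-\Lambda_1)=0,\quad p_2(n-\Lambda_2)=0 .
\end{equation}
Those of the second give
\begin{equation}\label{e2}
\lambda(K_1-2\Lambda_1)=4p_1,\qquad M=2\Lambda_1-\lambda(1+2\Lambda_2),\qquad \lambda K_2-n+2\Lambda_2=3p_2 .
\end{equation}
There are three cases.
\begin{itemize}
\item Let $p_1p_2\ne0$. Then $\Lambda_1=K_1$ and $\Lambda_2=n=p_2-1$. By (\ref{e2}),
\[
\lambda K_1=-4p_1,\qquad M=2K_1-\lambda(2p_2-1),\qquad \lambda K_2=2p_2+1 .
\]
In particular $\lambda\neq0$. The third equation of (\ref{e1}), multiplied by $\lambda$, becomes $(1-2p_2)(p_1+\lambda^2p_2)=0$. The second factor is $P(1,\lambda)$, so $p_2=\frac12$.
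\item Let $p_1=0$. Then $\lambda p_2\ne0$, and (\ref{e1}) is equivalent to $\Lambda_1=M$, $\Lambda_2=n$.
\item Let $p_2=0$. Then $p_1\neq0$, and (\ref{e1}) is equivalent to $\Lambda_1=K_1$, $\Lambda_2=-1$, $K_2=0$.
\end{itemize}
Substitution in (\ref{e2}) completes the proof of

\begin{theorem}\label{T1}
A regular equation has a non-trivial asymptotically flat solution if and only if it belongs to one of the following families.
\begin{itemize}
\item[\rm I.] $p_1+\lambda^2p_2=0$ and $p_1+\lambda M+\lambda^2n=\lambda K_0$, where $K_0=K_1-\lambda+\lambda^2K_2$.
\item[\rm II.] $\lambda\ne0$ and, for some real $j\ne0,\lambda^2$,
\[
K_1=\frac{2j}\lambda,\quad K_2=\frac2\lambda,\quad p_1=-\frac j2,\quad p_2=\frac12,\quad M=\frac{4j}\lambda,\quad n=-\frac12 .
\]
\item[\rm III.] $p_1=0$, $\ \lambda p_2\ne0$, $\ K_1=2M$, $\ M=\lambda(1+2n)$, $\ \lambda K_2=3p_2-n$.
\item[\rm IV.] $p_2=0$, $\ p_1\ne0$, $\ \lambda K_1=-4p_1$, $\ K_2=0$, $\ M=\lambda+2K_1$, $\ n=-2$.
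\end{itemize}
In each family there is exactly one such solution for every $c\ne0$ in (\ref{c}). It is analytic at infinity and has the mass $m=-(1+2\lambda)c$.
\end{theorem}

All four families can be integrated. In family I,
\begin{equation}\label{sI}
u=\frac c{1-K_0cs},\qquad v=\lambda u .
\end{equation}
In family II the combinations $w_\pm=v\pm\sqrt j\,u$, which are complex for $j<0$, satisfy $\dot w_\pm=a_\pm w_\pm^2$ with $a_\pm=-\frac12\pm2\sqrt j/\lambda$. Hence
\begin{equation}\label{sII}
w_\pm=\frac{c(\lambda\pm\sqrt j)}{1-a_\pm c(\lambda\pm\sqrt j)s}.
\end{equation}
In family III the constraint gives $\lambda u=v+3p_2sv^2$. Insert this in the equation for $\dot v$ and put $\theta=sv$. Then $s\dot\theta=\theta\Pi$, and
\begin{equation}\label{sIII}
\begin{gathered}
\Pi=1+(1+3n)\theta+3p_2(1+2n)\theta^2,\\
\frac{ds}s=\frac{d\theta}{\theta\Pi},\qquad u\,ds=\frac{(1+3p_2\theta)d\theta}{\lambda\Pi},\qquad v\,ds=\frac{d\theta}\Pi .
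\end{gathered}
\end{equation}
In family IV insert $v=\lambda u-3p_1su^2$ in the equation for $\dot u$ and put $\theta=su$. Then
\begin{equation}\label{sIV}
\begin{gathered}
\Pi=1+(K_1-\lambda)\theta+3p_1\theta^2,\\
\frac{ds}s=\frac{d\theta}{\theta\Pi},\qquad u\,ds=\frac{d\theta}{\Pi},\qquad v\,ds=\frac{(\lambda-3p_1\theta)d\theta}\Pi .
\end{gathered}
\end{equation}
Thus $f$, $g$ and $\ln r$ are always integrals of rational functions of one parameter.

For comparison, the radial equation of the Lagrangian theory \cite[(25), (26)]{GSV} reads $\ell=3s(\frac14\lambda u^2+\frac12v^2)$ in the present variables. So, for $\lambda\ne0,-\frac12$, the Lagrangian solutions form the curve $j=-\lambda/2$ in family II.

\section{The three classical tests}

We return to an arbitrary equation of the class and assume (\ref{nec}).

The coframe (\ref{YR}) has $v=-2u$ with $u$ constant. It satisfies (\ref{r1}), because $M=2N$. It satisfies (\ref{r2}) and (\ref{r3}) if and only if
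\begin{equation}\label{YRc}
U(1,-2)=4\beta_1,\qquad V(1,-2)=-2\kappa .
\end{equation}
Now take any solution that passes the tests. If $v\equiv-2u$ near $s=0$, then $\ell\equiv0$, and $\ddot f(0)=0$ gives $\dot u(0)=0$. Equations (\ref{r2}) and (\ref{r3}) at $s=0$ are then exactly (\ref{YRc}).

Suppose, then, that (\ref{YRc}) fails, so that the solution does not stay on the line $v=-2u$ in any neighbourhood of $s=0$. No non-zero quadratic form in $u,v$ can vanish along it. Indeed, near the point (\ref{init}) the zero set of such a form would be that line. We distinguish three cases.

\medskip\noindent{\sl Regular equations.} The equation is in family II, III or IV, with $\lambda=-2$ and $M=2(n-p_2)$. The last condition gives $j=1$ in family II, $p_2=1+3n$ in family III, and $K_1=-1$ in family IV. In family III write $p_2=-3k/2$, where $k\neq0$. The constants are then
\begin{equation}\label{tab}
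\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
&K_1&K_2&p_1&p_2&N\\ \hline
{\rm II}&-1&-1&-\frac12&\frac12&-1\\
{\rm III}&4k-\frac43&2k-\frac16&0&-\frac32k&k-\frac13\\
{\rm IV}&-1&0&-\frac12&0&-2
\end{array}
\end{equation}
Conversely, each row passes the tests, by Theorem \ref{T1}, (\ref{gam}) and (\ref{bet}).

\medskip\noindent{\sl The case $\beta_1\ne0$, $\kappa=0$.} Equation (\ref{r3}) forces $V=0$ as a form. Conversely, let $\kappa=0$ and $V=0$, and scale to $\beta_1=1$. Use the unknowns $y=u-4v$ and $\ell=-2u-v$. Equations (\ref{r1}) and (\ref{r2}) become
\[
\dot y=F_1(y,\ell),\qquad \dot\ell+3\ell/s=F_2(y,\ell),
\]
with quadratic forms $F_1,F_2$. They are satisfied by any solution of
\[
y(s)=3m+s\int_0^1F_1\big(y(\sigma s),\ell(\sigma s)\big)d\sigma,\qquad
\ell(s)=s\int_0^1\sigma^3F_2\big(y(\sigma s),\ell(\sigma s)\big)d\sigma .
\]
For a small disc about $s=0$, the right sides define a contraction of the unit ball about $(3m,0)$ in the space of pairs of bounded holomorphic functions. The fixed point is real for real $s$ and has the initial value (\ref{init}). By (\ref{bet}) it passes the tests.

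\medskip\noindent{\sl The case $\beta_1=0$.} Here $\lambda=0$ and $\ell=0$. Equations (\ref{r1}) and (\ref{r2}) force $N=0$ and $U=0$. Also $\kappa\ne0$, since otherwise $V=0$ and (\ref{YRc}) would hold. Conversely, under these conditions only (\ref{r3}) remains. Put $v=-(m+u)/2$, so that $f=-ms$, and solve (\ref{r3}) with $u(0)=m/3$. This solution passes the tests.

\medskip
Together with Proposition \ref{P1}, these cases give the complete answer.

\begin{theorem}\label{T2}
An equation of the class (\ref{Es}), (\ref{Ea}) passes the three classical tests if and only if $\beta_1=\beta_2=\alpha_1$ and at least one of the following holds.
\begin{itemize}
\item[\rm(a)] The two conditions (\ref{YRc}) are satisfied.
\item[\rm(b)] The equation is regular, and its constants form a row of (\ref{tab}), with $k\ne0$ in row {\rm III}.
\item[\rm(c)] $\beta_1\ne0$, $\kappa=0$ and $V=0$.
\item[\rm(d)] $\beta_1=0$, $\kappa\ne0$, $N=0$ and $U=0$.
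\end{itemize}
\end{theorem}

In case (c) the trace equation is void on the ansatz. In case (d) the traceless equation is void on it.

Let us find the metrics of the regular equations. By Theorem \ref{T1} each of these equations has just one solution of a given mass. In case (a) it is (\ref{YR}). For row II, formula (\ref{sII}) gives the Schwarzschild solution
\[
e^f=\frac{1-ms/2}{1+ms/2},\qquad e^g=(1+ms/2)^2 .
\]
For row III put $\tau=-3\theta/2$ in (\ref{sIII}). Then
\begin{equation}\label{mk}
\boxed{df=-\frac{1-k\tau}\Pi d\tau,\qquad dg=\frac{1+k\tau}\Pi d\tau,\qquad \Pi=1+k\tau+\big(2k^2-\tfrac23k\big)\tau^2 .}
\end{equation}
For row IV put $\tau=3\theta$ in (\ref{sIV}). Then
\begin{equation}\label{mi}
\boxed{df=-\frac{1-\tau/3}\Pi d\tau,\qquad dg=\frac{1-\tau/6}\Pi d\tau,\qquad \Pi=1+\tfrac13\tau-\tfrac16\tau^2 .}
\end{equation}
In both cases $ds/s=d\tau/(\tau\Pi)$, and $f,g\to0$, $\tau/s\to m$ as $\tau\to0$. The value $k=0$ in (\ref{mk}) gives (\ref{YR}). Another simple member is $k=\frac13$:
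\[
g=\frac{3m}{3r-m},\qquad f=g+6\ln\Big(1-\frac m{3r}\Big).
\]
Write $f=-ms+f_3m^3s^3+\cdots$ and $g=ms+g_2m^2s^2+\cdots$. The pair $(g_2,f_3)$ equals $(-\frac14,-\frac1{12})$ for the Schwarzschild solution, $(k,\frac k9)$ for (\ref{mk}), and $(\frac1{12},\frac7{108})$ for (\ref{mi}). So all these solutions are different.

We next look for horizons. In (\ref{mk}) and (\ref{mi}) the parameter runs over $0<\tau<\tau_1$, where $\tau_1$ is the first positive zero of $\Pi$, or $\infty$ if there is none. This is the maximal solution, since at $\tau_1$ either $s\to\infty$ or $(u,v)$ is unbounded. The lapse $e^f$ is positive throughout. Let $\mathcal R=e^g/s$ be the area radius. For (\ref{mk}),
\[
\frac{d\ln\mathcal R}{d\tau}=\frac{k\tau^2+\tau-1}{\tau\Pi}.
\]
If $\tau_1=\infty$, the integral diverges by a comparison of degrees. If $\tau_1<\infty$, it diverges unless the numerator vanishes at $\tau_1$. In that event $\omega=k\tau_1$ would satisfy $\tau_1(1+\omega)=1$. Then $\omega>-1$, and
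\[
\Pi(\tau_1)=1+\omega+2\omega^2-\frac23\,\frac\omega{1+\omega}>\frac78-\frac23>0,
\]
which is a contradiction. For (\ref{mi}) the numerator is $\tau-\tau^2/6-1$. At $\tau_1=1+\sqrt7$ it equals $\frac23\tau_1-2\ne0$. Thus in every case $\mathcal R$ tends to $0$ or $\infty$ at the inner end, and the static region is not bounded by a sphere of finite non-zero area. We have proved

\begin{corollary}\label{C1}
The metrics with which regular equations pass the tests are exactly the Schwarzschild metric, the metrics (\ref{mk}) with $k\in\mathbb R$, and the metric (\ref{mi}). Only the Schwarzschild metric has a horizon.
\end{corollary}

\section{Equations without hidden constraints}

Theorem \ref{T2} concerns one symmetric solution. A field theory should also have solutions without symmetry. Call a 2-jet of a coframe at a point a {\sl solution jet} if $E_{ab}=0$ there. We say that an equation has {\sl no hidden constraints} if every solution jet extends to a 3-jet at which $dE_{ab}=0$ as well. This is the first requirement of formal integrability. It says that differentiation of the equation yields no new condition of order two or less.

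Let a regular equation satisfy (\ref{nec}) and have no hidden constraints. Since $\kappa\ne0$, we can add a multiple of $\eta_{ab}E^m{}_m$ to $E_{ab}$ so that $\beta_4=-1$. This operation is invertible and does not change $\beta_1,\beta_2,\alpha_1$. By (\ref{Ric}) we then have
\[
E_{(ab)}=G_{ab}+Q_{ab},
\]
where $Q_{ab}$ is quadratic in $C_{abc}$ and has no term $\AO1_{(ab)}$. The Bianchi identity gives $\nabla^bE_{(ab)}=\nabla^bQ_{ab}$, with $\nabla$ the Levi-Civita connection. The right side depends only on the 2-jet. Hence
\begin{equation}\label{div}
\nabla^bQ_{ab}=0\quad\hbox{at every solution jet.}
\end{equation}

Introduce the 1-forms $\phi=C_a\vt^a$ and $\chi=*(\vt^a\wedge d\vt_a)$. For a 1-form $w$ put $T_{ab}(w)=w_aw_b-\frac12\eta_{ab}w^2$, where $w^2=w_mw^m$. In Appendix B we compare solution jets that have the same $C_{abc}$, and deduce from (\ref{div}) that
\begin{equation}\label{QT}
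Q_{ab}=\sigma T_{ab}(\phi)+\sigma'T_{ab}(\chi)
\end{equation}
for two constants $\sigma,\sigma'$. It remains to show that these vanish. We use the identity
\begin{equation}\label{Tid}
w^a\nabla^bT_{ab}(w)=w^2\,\nabla\!\cdot w
\end{equation}
at two solution jets, which exist by Lemma \ref{L1}.

First take a solution jet at which
\begin{equation}\label{t1}
d\vt^0=x\,\vt^{10},\qquad d\vt^1=0,\qquad d\vt^2=y\,\vt^{12},\qquad d\vt^3=y\,\vt^{13},\qquad x+2y=1 .
\end{equation}
Here $\chi=0$, $\phi^2=-1$, $\AO1=1$ and $\AO2=2\,\AO3=-2(x^2+2y^2)$. So (\ref{div}) and (\ref{Tid}) give $\sigma\nabla\!\cdot\phi=0$. The trace of the field equation gives $R=\sigma$. Since $\nabla\!\cdot e_a=C_a$, the formula for $R$ in Section 2 yields
\[
\nabla\!\cdot\phi=-B-\AO1=-\tfrac12\big(R+\AO1\big)-\tfrac18\AO2-\tfrac14\AO3=\tfrac12\big(x^2+2y^2-1-\sigma\big).
\]
This is non-zero for large $y$. Hence $\sigma=0$.

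Next take a solution jet at which
\begin{equation}\label{t2}
d\vt^0=0,\qquad d\vt^i=h\,\vt^{0i}+h'\,\vt^{jk},\qquad (i,j,k)\ \hbox{a cyclic permutation of}\ (1,2,3),
\end{equation}
with $h=h'=1$. Then $\vt^a\wedge d\vt_a=-3\vt^{123}$, so $\chi^2\ne0$. Also
\[
d(\vt^a\wedge d\vt_a)=d\vt^a\wedge d\vt_a=-6\vt^{0123},
\]
so $\nabla\!\cdot\chi\ne0$. By (\ref{div}) and (\ref{Tid}), $\sigma'=0$. Undoing the change of $\beta_4$, we arrive at

\begin{theorem}\label{T3}
Let a regular equation have no hidden constraints. If it passes the three classical tests, or merely satisfies $\beta_1=\beta_2=\alpha_1$, then
\[
\boxed{E_{(ab)}=\beta_1R_{ab}+\tfrac12\beta_4R\,\eta_{ab}.}
\]
Thus its symmetric part is equivalent to the Einstein equation $R_{ab}=0$.
\end{theorem}

Conversely, the Einstein equation itself is regular, passes the tests and is formally integrable. Theorem \ref{T3} shows that every regular equation that leads to (\ref{mk}) or (\ref{mi}) has hidden constraints. This includes every regular equation with the Yilmaz--Rosen solution. The same is true of every regular equation that has the Schwarzschild solution but differs from the Einstein equation in its symmetric part. The one-parameter Lagrangian models, whose Cauchy problem is known to be defective \cite{Ko}, are of this kind.

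Three limits of these results should be noted. The tests are imposed on coframes of the form (\ref{ans}). They are taken as the exact equalities $\bar\beta=\bar\gamma=1$; other values are covered by Theorem \ref{T1}, but not by Theorem \ref{T3}. Finally, Theorems \ref{T1} and \ref{T2} remain true when parity-odd terms are added to $E_{ab}$ (Appendix A), but we do not claim this for Theorem \ref{T3}.

\appendix
\section{The structural objects on the ansatz}

For the coframe (\ref{ans}), with spatial indices $k,m,n$ and $f_m=\partial f/\partial x^m$,
\[
C_{0m0}=e^{-g}f_m,\qquad C_{kmn}=e^{-g}(g_m\eta_{kn}-g_n\eta_{km}),\qquad C_m=e^{-g}(f_m+2g_m).
\]
Work at the point $(r,0,0)$. The reflections of $t$, $x^2$ and $x^3$, combined with the same reflections of the coframe, are symmetries that fix this point. Hence $E_{ab}$ is diagonal there, and $E_{22}=E_{33}$ by rotational symmetry. In particular $E_{[ab]}=0$. A parity-odd term could be non-zero only in a component that contains each of the indices $0,2,3$. So such terms vanish.

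For a radial function $F$ we have $F_1=-s^2\dot F$, $F_{11}=s^4\ddot F+2s^3\dot F$ and $F_{22}=F_{33}=-s^3\dot F$. Put
\[
z=\dot f+2\dot g=3u,\qquad w=\dot f^2+2\dot g^2=3u^2+6v^2 .
\]
Using $e_m=e^{-g}\partial_m$ and omitting the common factor $s^4e^{-2g}$, we find
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&00&11&22\\ \hline
\BO1_{ab}&\ddot f-\dot f\dot g&2\dot g/s&-\ddot g-\dot g/s+\dot g^2\\
\BO2_{ab}&0&-\dot z-2z/s+z\dot g&z/s\\
\AO1_{ab}&\dot fz&0&-\dot gz\\
\frac12\AO3_{ab}=\AO4_{ab}&-\dot f^2&0&\dot g^2\\
\AO5_{ab}&0&w&0\\
\AO6_{ab}&-\dot f^2&w&\dot g^2\\
\AO7_{ab}&0&z^2&0
\end{array}
\]
The scalars are $B=\dot z-z\dot g=3(\dot u+uv-u^2)$, $\AO1=z^2$ and $\AO2=2\,\AO3=-2w$. With $H=\beta_4B+\alpha_{10}z^2+c_3w$, it follows that
\begin{align*}
E_{00}&=\beta_1(\ddot f-\dot f\dot g)+\alpha_1\dot fz-c_1\dot f^2+H,\\
E_{11}&=2\ell/s-\beta_2B+c_2w+\alpha_7z^2-H,\\
E_{22}&=-\beta_1(\ddot g-\dot g^2)-\ell/s-\alpha_1\dot gz+c_1\dot g^2-H .
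\end{align*}
Form the three independent combinations
\begin{align*}
E_{00}+E_{22}&=3\beta_1\dot v-\ell/s-3v(Mu+Nv),\\
E_{00}+3E_{11}-2E_{22}&=\lambda B+8\ell/s+(\alpha_1+3\alpha_7)z^2+(3c_2-c_1)w,\\
E_{00}-E_{11}-2E_{22}&=\kappa B+(\alpha_1-\alpha_7+4\alpha_{10})z^2-(c_1+c_2-4c_3)w .
\end{align*}
After division by 3, their vanishing is (\ref{r1}), (\ref{r2}) and (\ref{r3}).

\section{Conserved quadratic terms}

Let $E_{(ab)}=G_{ab}+Q_{ab}$ be as in Section 6. Every tensor $C_{abc}=-C_{acb}$ is realized at the origin by the coframe $dx^a+\frac12C^a{}_{bc}x^bdx^c$. Add to a coframe with this 1-jet the forms $h^a{}_bdx^b$, with $h_{ab}$ homogeneous quadratic in $x$. The 1-jet is unchanged, while
\begin{equation}\label{dB}
\delta B_{abcd}=\partial_d(\partial_bh_{ac}-\partial_ch_{ab}).
\end{equation}

\begin{lemma}\label{L1}
If $\AO2_{ab}$, $\AO1_{[ab]}$ and $\AO4_{[ab]}$ vanish on a tensor $C_{abc}$, then there is a solution jet with this value of $C_{abc}$.
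\end{lemma}

\begin{proof}
A symmetric $h$ changes $G_{ab}$ by an arbitrary amount, so we can arrange $E_{(ab)}=0$. If $\beta_3=\beta_5=0$, we are done. Otherwise add an antisymmetric $h$, which does not change $G_{ab}$ at the origin. With $J_b=\partial^mh_{mb}$, it changes $E_{[ab]}$ by
\[
(\beta_3+\tfrac12\beta_5)(\partial_aJ_b-\partial_bJ_a)-\beta_5\Box h_{ab}.
\]
Let $\psi$ be a 1-form with cubic coefficients. If $\beta_5\ne0$, take $h=*d\psi$; the change is $-\beta_5\Box h$. If $\beta_5=0$, take $h=d\psi$; the change is $\beta_3\Box h$. In both cases $\Box h$ is an arbitrary constant 2-form.
\end{proof}

The lemma applies to (\ref{t1}), by the reflections of Appendix A. It applies to (\ref{t2}) for all $h,h'$, since no non-zero 2-form is invariant under all spatial rotations.

Put $S_{abc}=C_{abc}+C_{bca}+C_{cab}$; this tensor is dual to $\chi$. Direct expansion gives
\[
S_{amn}C_b{}^{mn}=\AO3_{ab}-2\,\AO4_{ba},\qquad
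S_{amn}S_b{}^{mn}=\AO3_{ab}-4\,\AO4_{(ab)}-2\,\AO5_{ab}+2\,\AO6_{ab}.
\]
By the first relation, the lemma also applies whenever $S_{abc}=0$ and $C_a=0$. The two relations allow us to eliminate $\AO4_{(ab)}$, $\AO5_{ab}$ and $\AO3$, so that
\begin{align*}
Q_{ab}={}&q_1\AO3_{ab}+q_2\AO6_{ab}+q_3C_aC_b+\eta_{ab}\big(q_4C_mC^m+q_5\AO2\big)\\
&+q_6S_{(a}{}^{mn}C_{b)mn}+q_7\chi_a\chi_b+q_8\eta_{ab}\chi^2 .
\end{align*}

Choose null vectors $\pi,\bar\pi$ with $\pi\cdot\bar\pi=1$, and orthogonal unit spacelike vectors $\xi,\zeta$ transverse to both. For $h_{ab}=\frac12\epsilon_{ab}(\pi\cdot x)^2$, formula (\ref{dB}) gives
\[
\delta B_{abcd}=c_{abc}\pi_d,\qquad c_{abc}=\pi_b\epsilon_{ac}-\pi_c\epsilon_{ab}.
\]
We use three polarizations:
\[
{\rm(i)}\ \ \epsilon_{ab}=\xi_a\xi_b-\zeta_a\zeta_b,\qquad
{\rm(ii)}\ \ \epsilon_{ab}=\pi_a\bar\pi_b+\bar\pi_a\pi_b,\qquad
{\rm(iii)}\ \ \epsilon_{ab}=\xi_a\zeta_b-\zeta_a\xi_b .
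\]
For (i) and (iii), the objects $\BO1_{ab}$, $\BO2_{ab}$, $\BO3_{ab}$ are unchanged, and $c^m{}_{am}=0$. For (ii), $\delta\BO1_{ab}=-\delta\BO2_{ab}=\pi_a\pi_b$, $\delta\BO3_{ab}=0$, and $c^m{}_{am}=\pi_a$. So each of the three changes takes solution jets to solution jets.

The divergence $\nabla^bQ_{ab}$ is the sum of $e^b(Q_{ab})$ and terms that depend only on $C_{abc}$. Subtract (\ref{div}) at two solution jets related by one of these changes. We obtain
\begin{equation}\label{pol}
\pi^b\frac d{dt}\Big|_{t=0}Q_{ab}(C+tc)=0
\end{equation}
for every $C$ to which Lemma \ref{L1} applies. Besides (\ref{t2}), we use the tensors
\[
C'_{abc}=\bar\pi_a(\bar\pi_b\xi_c-\bar\pi_c\xi_b),\qquad
C''_{abc}=\bar\pi_b\epsilon_{ac}-\bar\pi_c\epsilon_{ab}\quad\hbox{with $\epsilon$ from (i)}.
\]
Both have $S_{abc}=0$ and $C_a=0$. Write $X^n=\pi_b\pi_mC^{bmn}$.

For (i) and (ii) the cyclic sum of $c_{abc}$ vanishes. So, when $S_{abc}=0$, the terms with $q_6,q_7,q_8$ do not contribute. For (i), equation (\ref{pol}) then reads
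\[
2q_1\epsilon_{an}X^n+\big(\tfrac12q_2+2q_5\big)c_{bmn}C^{bmn}\,\pi_a=0 .
\]
For $C'$ we have $X=\xi$ and $c_{bmn}C^{bmn}=0$, so $q_1=0$. For $C''$ we have $c_{bmn}C^{bmn}=4$, so $q_2=-4q_5$.

For (ii), equation (\ref{pol}) now reads
\[
q_2X_a+(q_3+2q_4)\,\pi^mC_m\,\pi_a=0 .
\]
The tensor $C'$ gives $q_2=0$, and hence $q_5=0$. The tensor (\ref{t2}) with $h=1$, $h'=0$ has $S_{abc}=0$ and $\pi^mC_m=3\pi^0\ne0$. It gives $q_3=-2q_4$.

For (iii), the cyclic sum of $c_{abc}$ is
\[
s_{abc}=-2(\pi_a\epsilon_{bc}+\pi_b\epsilon_{ca}+\pi_c\epsilon_{ab}).
\]
It satisfies $\pi^as_{abc}=0$, and its dual is a non-zero multiple of $\pi$. For $C'$, equation (\ref{pol}) reduces to
\[
0=q_6\,s_{amn}\bar\pi^m\xi^n=2q_6\zeta_a ,
\]
so $q_6=0$. For the tensor (\ref{t2}) with $h=0$, $h'=1$, it reduces to $(q_7+2q_8)(\pi\cdot\chi)\pi_a=0$. Here $\chi$ is timelike, so $\pi\cdot\chi\neq0$ and $q_7=-2q_8$. This proves (\ref{QT}), with $\sigma=q_3$ and $\sigma'=q_7$.

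\end{document}
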